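\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Two-electron tunneling at arbitrary on-site repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The amplitude for an electron pair to tunnel between distant wells is
derived from the Schr\"odinger equation with controlled errors, without
expanding in the repulsion or truncating to a few bands. For
short-range repulsion it is a product of two different one-electron
amplitudes and an explicit factor linear in the distance. It is
exponentially larger than the pair amplitude of the standard or
extended single-band Hubbard model. Its sign is that of co-tunneling in
one dimension and the opposite in two and three, where an exact level
crossing can freeze the pair. A second law takes over beyond a critical
screening length. For a periodic array we obtain the pair band and
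prove that the pair is stable at all times.
\end{abstract}
\pacs{73.63.Kv, 03.65.Xp, 71.10.Fd}
\maketitle

Two particles that share a lattice site can be held together by their
repulsion $U$ and move as one object \cite{winkler,folling}. The Hubbard
model describes this motion as co-tunneling of strength $2\Omega_0^2/U$,
where $\Omega_0$ is the one-electron amplitude. Gurvitz \cite{gurvitz}
argued that the Schr\"odinger equation supplies an additional, direct
pair amplitude $\Omega_2\propto\Omega_0^2$. Pair and density-induced
tunneling have since been computed from matrix elements of the
interaction between Wannier functions, with higher bands included
numerically \cite{dutta,z1,z2}. The analytic pair amplitudes so obtained
are again of second order in $\Omega_0$, and come without error bounds.

The two electrons, however, are not equally bound: removing the first
costs $U$ less than removing the second. That they tunnel with different
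energies, and can trade these through their interaction, is an idea from
the theory of double charge exchange \cite{ky,cj}, which treats Coulomb
centers by formal asymptotic methods. In this Letter we prove the
large-distance law for the pair amplitude, including its prefactor and
sign, for short-range wells and a finite-range or screened repulsion.
The repulsion need not be weak, as long as one well binds the pair. Our
method extends the Birman--Schwinger treatment of one-particle double
wells \cite{klaus}.

Consider first a double dot in $\nu=1,2$ or $3$ dimensions. With
$\hbar=2m=1$, two electrons of opposite spin have the Hamiltonian
\begin{equation}
H=h\otimes1+1\otimes h+W(x-y),\qquad h=-\Delta+\sum_jV_j ,
\label{H}
\end{equation}
where $V_j(x)=v(x-R_j)$, $R_1=0$, $R_2=dn$ and $|n|=1$. The well $v\le0$
is bounded, isotropic and of finite range. The repulsion
$W\not\equiv0$ is isotropic, and $0\le W(r)\le Ce^{-\mu|r|}$ with
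$\mu>0$. For $\nu=2,3$ this bound may contain an extra factor $1+1/|r|$,
so the screened Coulomb potential is included. We keep $v$ and $W$ fixed
and take $d$ large. The letters $C,c$ denote positive constants
independent of $d$.

A single well has levels $E_0=-\kappa^2<E_1<\dots$ and a normalized
ground orbital $\phi>0$. We assume that it binds a pair, with normalized
ground state $\Psi(x,y)=\Psi(y,x)>0$ and energy
\begin{equation}
\cE=2E_0+U=-\kappa^2-\gamma^2,\qquad 0<\gamma<\kappa .
\end{equation}
We also assume $\cE\ne E_a+E_b$ for all $a,b$, which is automatic for a
well with one level. An index $j$ on a function means its translate to
well $j$.

The less bound electron is described by the orbital
$u(y)=\int\phi(x)\Psi(x,y)dx$. Let $G_k(\rho)$ be the Green's function of
$-\Delta+k^2$, equal to $e^{-k\rho}/2k$, $K_0(k\rho)/2\pi$ and
$e^{-k\rho}/4\pi\rho$ for $\nu=1,2,3$. Far from the well
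\begin{equation}
\phi(x)=AG_\kappa(|x|),\qquad
u(y)=BG_\gamma(|y|)+O(e^{-(\gamma+c)|y|}),\qquad A,B>0 .
\label{tails}
\end{equation}
To see this for $u$, recall the Combes--Thomas bounds \cite{ct}: an
eigenfunction lying $k^2$ below the continuum, and a resolvent at an
energy $k^2$ below the spectrum, decay at every exponential rate smaller
than $k$. For $\Psi$ we have $k=\gamma$. Projection of the Schr\"odinger
equation on $\phi$ gives
\begin{equation}
(-\Delta+v+\gamma^2)u=-s,\qquad s(y)=\int\phi(x)W(x-y)\Psi(x,y)dx ,
\label{us}
\end{equation}
and $s$ decays at a rate larger than $\gamma$. An isotropic source acts
from outside as a point source, so Eq.~(\ref{tails}) holds with some
$B\ge0$. To exclude $B=0$, replace $\phi$ in the definition of $u$ by
the Dirichlet ground state in a large ball, of energy $E_0+\delta$. The
resulting function satisfies $0<u_\delta\le Cu$, and
$(-\Delta+\gamma^2+2\delta)u_\delta\ge0$ at large $|y|$, because the
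boundary term has a fixed sign. By the maximum principle $u$ cannot decay
at a rate above $(\gamma^2+2\delta)^{1/2}$, and $\delta$ is arbitrarily
small.

The two tails define two Bardeen amplitudes \cite{bardeen,rontani},
\begin{equation}
\Omega_0=A^2G_\kappa(d),\qquad \Omega_*=B^2G_\gamma(d).
\end{equation}
We shall show that $H$ has exactly two levels near $\cE$. They are
singlets, one even ($\cE_+$) and one odd ($\cE_-$) under inversion. The
pair amplitude is $\Omega=(\cE_--\cE_+)/2$. In this convention the
Hubbard model gives $\Omega=-2\Omega_0^2/U$, and Ref.~\cite{gurvitz}
adds $\Omega_2=(\kappa d/|E_0|)\Omega_0^2$ for narrow one-dimensional
wells.

Our result for $\mu>\kappa-\gamma$, and thus for every repulsion of
finite range, is
\begin{equation}
\Omega=\left[S\left(\frac1\gamma-\frac1\kappa\right)d
+O(\varrho_\nu)\right]\Omega_0\Omega_* ,\qquad
\varrho_1=1,\quad\varrho_2=\sqrt d,\quad\varrho_3=\ln d .
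\label{main}
\end{equation}
Here $S=1$ for $\nu=2,3$. For $\nu=1$, $S$ is the two-body scattering
matrix at the imaginary momentum $iq$, where $q=(\kappa-\gamma)/2$. It
is defined by the even solution of
\begin{equation}
2\chi''=(W+2q^2)\chi,\qquad
\chi(r)=\tfrac12e^{q|r|}+\tfrac12[S+o(1)]e^{-q|r|}\quad(|r|\to\infty),
\label{S}
\end{equation}
and it is always negative.

For weak screening, $\mu<\kappa-\gamma$, suppose that
$|r|^\alpha e^{\mu|r|}W(r)$ has a positive limit at infinity for some
$\alpha\ge0$. Then the law is
\begin{equation}
\Omega=-2\,[Q^2+o(1)]\,W(d)\,[BG_\gamma(d)]^2,\qquad
Q=\int\phi(y)e^{-\mu n\cdot y}\psi(y)\,dy ,
\label{main2}
\end{equation}
where $\psi=[1-(-\Delta+v+\gamma^2)^{-1}v]e^{-\gamma n\cdot y}$. For
given $v$ and $\gamma$, $Q$ is analytic in $\mu$ and diverges as
$\mu\to\kappa-\gamma$, so its zeros are isolated. Apart from these
zeros, the decay rate of $\Omega$ in the two regimes is
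$\min(\kappa+\gamma,\,2\gamma+\mu)$. This is smaller than the Hubbard
rate $2\kappa$. It is also larger than the rate $2\gamma$ obtained by
putting $\Omega_*$ into the co-tunneling formula. Physically, the
electron left behind has energy $E_0$, and it can be raised to $E_0+U$
only by interacting with its partner.

We now derive Eq.~(\ref{main}), setting $\lambda=\kappa+\gamma$,
$X=(x+y)/2$ and $r=x-y$. All estimates will hold for any set of wells on
a cubic lattice of spacing $d$, with $R_1,R_2$ nearest neighbors. Let
\begin{equation}
M(E)=1+w\,{\cal G}(E)\,w,\qquad w=\sqrt W,\qquad
{\cal G}(E)=(h\otimes1+1\otimes h-E)^{-1}.
\end{equation}
Where ${\cal G}(E)$ exists, $E$ is in the spectrum of $H$ exactly when
$M(E)$ is not invertible. Null vectors $f$ of $M$ correspond one-to-one
to eigenfunctions $-{\cal G}wf$ of $H$. In particular, if $M_j$ refers to
well $j$ alone, the kernel of $M_j(\cE)$ is spanned by $f_j=w\Psi_j$.

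To state the estimates we divide space into unit cells. For a function
or an operator, $Y\prec e^{-\Xi}$ will mean that for every $\delta>0$
its norm in a cell, or between two cells, is at most
$C_\delta e^{-(1-\delta)\Xi}$, once $1/d$ and $|E-\cE|$ are small enough.
Cells refer to the variables that appear in $\Xi$, and $E$ may be
complex. Under multiplication the exponents add and are minimized over
the intermediate cells, since an arbitrarily small fraction of the
exponent makes the sums converge.

Let $g(z)=(h-z)^{-1}$, and let $g_0$ and $g_j$ be the resolvents with no
well and with well $j$ alone. The multiple-scattering series is
\begin{equation}
g=g_0+\sum_{l\ge1}(-1)^l\sum_{j_{i+1}\ne j_i}
g_0t_{j_l}g_0\cdots t_{j_1}g_0,\qquad t_j=V_j-V_jg_jV_j .
\label{ms}
\end{equation}
Each link between wells is exponentially small. The series therefore
converges for large $d$ at any fixed distance from the one-well
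spectrum, and ${\cal G}(E)$ exists near $\cE$. We have
\begin{equation}
{\cal G}(E)=\int\frac{d\omega}{2\pi}\,
g(\tfrac E2+i\omega)\otimes g(\tfrac E2-i\omega)
-\sum_{E_a<\cE/2}\oint_{E_a}\frac{dz}{2\pi i}
\big[g(z)\otimes g(E-z)+g(E-z)\otimes g(z)\big],
\label{contour}
\end{equation}
with small circles around the levels $E_a$. Indeed, take spectral values
$e,e'$ of the two copies of $h$, and suppose that $l$ of them lie below
$\cE/2$. The line gives $(1-l)/(e+e'-E)$ and the circles give
$l/(e+e'-E)$. The two terms on a circle differ by $x\leftrightarrow y$,
so we discuss the first.

Inserting Eq.~(\ref{ms}) into Eq.~(\ref{contour}) turns $M-1$ into a sum
over paths. One electron goes from $x'$ to $x$ through a sequence of
wells, along a broken line of length $\ell_x$. The other goes from $y'$
to $y$ along a line of length $\ell_y$. Each term is $\prec e^{-\Xi}$,
where
\begin{equation}
\Xi=k\ell_x+k'\ell_y+\tfrac\mu2(|r|+|r'|).
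\label{Xi}
\end{equation}
Here $k=k'=|\cE/2|^{1/2}$ on the line, while $k=|E_a|^{1/2}$ and
$k'=(E_a-\cE)^{1/2}$ on a circle, whose radius we shrink with $\delta$.
There is also a constant factor per scattering. For large $d$ a fraction
$\delta$ of $\Xi$ absorbs these factors and the sum over sequences. A
Coulomb singularity is harmless, since $w$ always stands next to a
resolvent or a bounded orbital, and $|r|^{-1/2}$ maps the Sobolev space
$H^{1/2}$ into $L^2$. Even then the free resolvents supply an integrable
factor $(1+|\omega|)^{-3/2}$ on the line.

On every contour $k^2+k'^2=|\cE|$ and $\gamma\le k'\le k\le\kappa$. Hence
$k+k'=\lambda$ on the circle around $E_0$, and $k+k'\ge\lambda'$ on all
other contours, for some $\lambda'>\lambda$. Fix
$0<\epsilon<\min\{\gamma,\,\mu/2-q,\,(\lambda'-\lambda)/2\}$. The identity
\[
(k-\epsilon)(x-x')+(k'-\epsilon)(y-y')
=(k+k'-2\epsilon)(X-X')+\tfrac12(k-k')(r-r')
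\]
gives the basic inequality
\begin{equation}
\Xi\ge(k+k'-2\epsilon)|X-X'|+\epsilon L,\qquad
L=\ell_x+\ell_y+|r|+|r'| .
\label{ineq}
\end{equation}
Note that $L$ is the perimeter of a closed polygon through $X$, $X'$ and
all the visited wells.

Write $M=M_0+\sum_jD_j+D'$, according to whether the electrons visit no
well, only well $j$, or at least two different wells. Thus
$M_j=M_0+D_j$. Since $W\ge0$, the operator
$M_0^{-1}-1=-w(-\Delta_x-\Delta_y+W-E)^{-1}w$ obeys the same bound as a
free path on the line. Together with Eq.~(\ref{ineq}) this gives
\begin{subequations}
\label{bounds}
\begin{align}
M_0^{\pm1}&\prec\exp[-\lambda'|X-X'|],\\
D_j&\prec\exp[-(\lambda-\epsilon)|X-X'|-\epsilon|X-R_j|
-\epsilon|X'-R_j|],\label{Dj}\\
D'&\prec\exp[-(\lambda-2\epsilon)|X-X'|-2\epsilon\max(d,|X-X'|)].
\end{align}
\end{subequations}
The product $M_0^{-1}D_j$ also obeys Eq.~(\ref{Dj}). Any operator with
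this bound improves a decay rate $a>-\lambda$ in $|X-R_j|$ to every rate
below $\min(a+2\epsilon,\lambda)$. Iterating $f_j=-M_0^{-1}D_jf_j$, we
find
\begin{equation}
f_j\prec e^{-\lambda|X-R_j|}.
\label{f}
\end{equation}

Next we remove the approximate null vectors of $M$ by setting
$\hat M=M+\sum_j|f_j\rangle\langle f_j|$. This operator is invertible,
and
\begin{equation}
\hat M^{-1}\prec e^{-\lambda|X-X'|}.
\label{inv}
\end{equation}
To prove it, write $\hat M=M_0(1+\sum_jT_j+M_0^{-1}D')$, where
$T_j=M_0^{-1}(D_j+|f_j\rangle\langle f_j|)$ obeys Eq.~(\ref{Dj}).
Conjugate all operators by $e^{\xi\cdot X}$, with
$|\xi|\le\theta<\lambda$. Then $\|D'\|=O(e^{-cd})$, and $T_j$ remains
exponentially localized at $R_j$ in both $X$ and $X'$. It is compact by
Rellich's theorem, because the term $\epsilon L$ confines $r$ and $r'$
as well.

At $E=\cE$, the iteration just used turns a null vector of the conjugated
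$1+T_j$ into a square-integrable null vector of
$M_j+|f_j\rangle\langle f_j|$. There is none, since $M_j$ is self-adjoint
with kernel spanned by $f_j$. By the Fredholm alternative
$(1+T_j)^{-1}=1+Z_j$ exists, uniformly for $|\xi|\le\theta$ and $E$ near
$\cE$. Moreover $Z_j=-T_j+T_j(1+T_j)^{-1}T_j$ is localized at $R_j$.
Therefore
\[
\Big(1+\sum_iT_i\Big)\Big(1+\sum_jZ_j\Big)
=1+\sum_{i\ne j}T_iZ_j=1+O(e^{-cd}),
\]
and likewise in the opposite order. The conjugated $\hat M$ thus has a
uniformly bounded inverse. By analyticity in $\xi$ this is the conjugate
of $\hat M^{-1}$, and choosing $\xi$ along $X-X'$ gives Eq.~(\ref{inv}).

The problem now reduces to a matrix with one index per well,
\begin{equation}
m_{ij}(E)=\langle f_i|M-M\hat M^{-1}M|f_j\rangle .
\end{equation}
Let $F$ map a sequence $(b_j)$ to $\sum_jb_jf_j$, and let $N=F^\dagger F$,
which is invertible for large $d$. Then
$M=\hat M(1-\hat M^{-1}FF^\dagger)$ and
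$m=N(1-F^\dagger\hat M^{-1}F)N$. So $m$ and $M$ are invertible together
and have kernels of equal dimension. By
Eqs.~(\ref{bounds})--(\ref{inv}) and Cauchy's estimate, $m_{ij}$ and its
energy derivatives are $\prec e^{-\lambda|R_i-R_j|}$.

The residual $\eta_j=M(\cE)f_j=(\sum_{i\ne j}D_i+D')f_j$ satisfies
\begin{equation}
\eta_j\prec\exp[-(\lambda-2\epsilon)|X-R_j|-2\epsilon d],
\label{eta}
\end{equation}
by Eqs.~(\ref{bounds}) and (\ref{f}). Also
$\langle f_j|\partial_EM_j|f_j\rangle=\|\Psi_j\|^2=1$ at $\cE$. Hence
\begin{equation}
m(\cE)=O(e^{-cd}),\qquad \partial_Em(\cE)=1+O(e^{-cd}),\qquad
\partial_E^2m=O(1).
\label{mE}
\end{equation}
For two wells the eigenvalue equations are $m_{11}\pm m_{21}=0$. Each has
exactly one root in a fixed interval around $\cE$, namely
$\cE_\pm=\cE+O(e^{-cd})$. The null vectors $\hat M^{-1}(f_1\pm f_2)$ are
symmetric in $x,y$ and have the stated parities. Subtraction of the two
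equations gives
\begin{equation}
\Omega\doteq m_{21}(\cE)=\langle f_2|\eta_1\rangle
-\langle\eta_2|\hat M^{-1}|\eta_1\rangle ,
\label{red}
\end{equation}
where $\doteq$ means equality up to $O(e^{-(\lambda+c)d})$. We call terms
of this size negligible, and from now on put $E=\cE$.

The last term of Eq.~(\ref{red}) is $\prec e^{-(\lambda+2\epsilon)d}$ by
Eqs.~(\ref{inv}) and (\ref{eta}). In the first term each path has an
exponent of at least
\[
(\lambda-2\epsilon)d+\epsilon\,(L+2|X'-R_1|+2|X-R_2|).
\]
The second bracket is the total length of two broken lines from $R_1$ to
$R_2$, one through the wells visited by each electron. It is at least
$3d$ unless each electron follows one of the sequences $\emptyset$,
$(1)$, $(2)$, $(1,2)$. All other sequences are thus negligible. Paths in
$D'$ have $L\ge2d$, so they are also negligible whenever
$k+k'\ge\lambda'$. We are left with
\begin{equation}
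\Omega\doteq\langle f_2|D'|f_1\rangle+\langle f_2|D_2|f_1\rangle ,
\label{two}
\end{equation}
where $D'$ is restricted to these sequences and to the circle around
$E_0$.

To evaluate the first term we need one more consequence of
Eq.~(\ref{f}). Since
$\lambda|X|+\mu|r|/2\ge|(\kappa\pm\epsilon)x+(\gamma\mp\epsilon)y|$,
\begin{equation}
e^{\pm(\kappa|x|-\gamma|y|)}e^{-\mu|r|/2}f_1\prec e^{-\epsilon(|x|+|y|)} .
\label{pm}
\end{equation}
If electron $x$ visits no well, the integrand is analytic inside the
circle and gives zero. If it follows $(1)$, electron $y$ follows $(2)$ or
$(1,2)$, and these sum to $-g_0t_2g_1$. By Eq.~(\ref{us}) the
contribution is $\langle W\Psi_2|\phi_1\otimes g_0t_2u_1\rangle$, with
$g_0t_2$ taken at the energy $-\gamma^2$. Here
$\phi_1\le C_\delta\Omega_0e^{(\kappa+\delta)|x-R_2|}$ and
$|g_0t_2u_1|\le C\Omega_*e^{-\gamma|y-R_2|}$, so Eq.~(\ref{pm}) bounds it
by $C\Omega_0\Omega_*$. The case in which $x$ follows $(2)$ is the mirror
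image.

If $x$ follows $(1,2)$, its propagator is $g_2V_2g_0V_1g_1$, which has a
double pole. The four sequences of $y$ sum to
$(1-g_2V_2)g_0(1-V_1g_1)$. The contribution is $-I'(E_0)$, where
\begin{align}
I(z)&=\int Y_2(z)\,[g_0(z)\otimes g_0(\cE-z)]\,Y_1(z)\,dx\,dy,\nonumber\\
Y_j(z)&=(E_0-z)\big[V_jg_j(z)\otimes(1-V_jg_j(\cE-z))\big]W\Psi_j .
\end{align}
The function $Y_j$ is analytic near $E_0$. It is confined to well $j$ in
$x$, and by Eq.~(\ref{pm}) it decays in $y$ at a rate larger than
$\gamma$. The large-distance form of $G_k$ therefore gives
\[
I(z)=d^{1-\nu}\exp\big[-\big(\sqrt{-z}+\sqrt{z-\cE}\big)d\big]\,I_0(z),
\]
where $I_0$ is analytic and bounded uniformly in $d$ on a fixed small
disk. In particular $I_0'(E_0)=O(1)$. At the center of the disk,
$Y_j(E_0)=(-\Delta+\kappa^2)\phi_j\otimes(-\Delta+\gamma^2)u_j$. These are
the isotropic sources of strengths $A$ and $B$ in Eq.~(\ref{tails}), so
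$I(E_0)=\Omega_0\Omega_*[1+O(e^{-cd})]$. Differentiating the exponential,
and including a factor 2 for $x\leftrightarrow y$, we obtain
\begin{equation}
\langle f_2|D'|f_1\rangle=
\left[\left(\frac1\gamma-\frac1\kappa\right)d+O(1)\right]\Omega_0\Omega_* .
\label{free}
\end{equation}

The second term of Eq.~(\ref{two}) describes a collision of the electrons
under the barrier. It equals $-\langle D_2f_2|M_0^{-1}|D_1f_1\rangle$.
Taking the residue at $E_0$, and using Eq.~(\ref{ineq}) on the other
contours, we find
\begin{equation}
D_jf_j=-w\Phi_j+\rho_j,\qquad
\Phi_j=\phi_j\otimes u_j+u_j\otimes\phi_j,\qquad
\rho_j\prec e^{-(\lambda+2\epsilon)|X-R_j|}.
\label{Phi}
\end{equation}
Since $\kappa|x|+\gamma|y|\ge\lambda|X|-q|r|$ and $\mu>2q$, the norm of
$D_1f_1$ in the cell at $X$ is at most
$C(1+|X|)^{1-\nu}e^{-\lambda|X|}$. The operator $M_0^{-1}$ decays faster
and preserves this bound. By symmetry it suffices to estimate the overlap
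in the half-space $\zeta=n\cdot X\le d/2$, where $|X-R_2|\ge d-\zeta$.
The transverse integral of $e^{-\lambda(|X|-\zeta)}$ is
$O((1+\zeta)^{(\nu-1)/2})$ for $\zeta>0$, and decays exponentially for
$\zeta<0$. Thus
\begin{equation}
|\langle f_2|D_2|f_1\rangle|\le
C\,\Omega_0\Omega_*\int_0^d(1+\zeta)^{(1-\nu)/2}d\zeta .
\end{equation}
Together with Eq.~(\ref{free}), this proves Eq.~(\ref{main}) for
$\nu=2,3$.

In one dimension the collision contributes at leading order. By
Eqs.~(\ref{tails}) and (\ref{Phi}), $-e^{\lambda X}D_1f_1$ equals
$(AB/2\kappa\gamma)\,w\cosh qr$ for $X>0$ and zero for $X<0$, up to a
remainder exponentially localized at $X=0$. The mirror statement holds
for $D_2f_2$ at $X=d$. The operator $e^{\lambda X}M_0^{-1}e^{-\lambda X}$
is translation invariant and decays exponentially. Because
$-\lambda^2/2-\cE=2q^2$, it maps $w\cosh qr$ to $w\chi$, where
\[
\chi(r)=\cosh qr-\frac1{4q}\int e^{-q|r-r'|}W(r')\chi(r')dr' .
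\]
This is the solution (\ref{S}), and its large-$r$ form shows that
$\int W\chi\cosh qr\,dr=2q(1-S)$. Integration over $0<X<d$ gives
\begin{equation}
\langle f_2|D_2|f_1\rangle=
\left[-\frac{2q}{\kappa\gamma}(1-S)\,d+O(1)\right]\Omega_0\Omega_* .
\end{equation}
Adding Eq.~(\ref{free}) yields Eq.~(\ref{main}) for $\nu=1$.

It remains to show that $S<0$. Suppose that $S\ge0$. The even function
$\chi$ is positive and convex, and $e^{qr}(\chi-\chi'/q)$ has derivative
$-e^{qr}W\chi/2q\le0$ and limit $S$. Hence $|\chi'|\le q\chi$. Similarly
$|\phi'|\le\kappa\phi$, because $\phi'/\phi$ is odd, equals $\kappa$ to the
left of the well, and obeys $(\phi'/\phi)'\le\kappa^2-(\phi'/\phi)^2$.
Let $J=\chi(x-y)\cosh q(x+y)$. Then
$(-\partial_x^2-\partial_y^2+W)J=-4q^2J$ and
$|\partial_xJ|+|\partial_yJ|\le2qJ$. The trial state
$\Theta=\phi(x)\phi(y)J$ is normalizable since $2q<\kappa$. For the
two-electron Hamiltonian $H_1$ of one well it satisfies
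\begin{equation}
H_1\Theta/\Theta\le2E_0-4q^2+4\kappa q=\cE ,
\end{equation}
with strict inequality near $x=y=0$. This contradicts the variational
principle. In one dimension, therefore, the collision always outweighs
the term (\ref{free}).

We turn to weak screening in the double dot, and for the proof of
Eq.~(\ref{main2}) set $\lambda=2\gamma+\mu$. In Eq.~(\ref{Xi}) we may lower
$k$ to $\min(k,k'+\mu-2\epsilon)$. The estimates
(\ref{ineq})--(\ref{mE}) then hold with $\lambda-2\epsilon$ in place of
$\lambda$. Since $\epsilon$ is arbitrarily small, the bounds on $f_j$,
$\hat M^{-1}$ and $m_{ij}$ hold with the new $\lambda$ itself, and so does
Eq.~(\ref{red}).

To select the leading terms, subtract $\lambda n\cdot(X-X')$ from the
exponent of each factor, with $X'=R_1$ for $f_1$ and $X=R_2$ for $f_2$.
Call the nonnegative remainder its excess. The exponent of any product
in Eq.~(\ref{red}) is $\lambda d$ plus the total excess. We write
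$\approx$ and $\lesssim$ for relations that hold up to a constant times
this total. A product for which $d\lesssim0$ is then negligible. On the
circle around $E_0$ the excess of Eq.~(\ref{Xi}) is at least
\begin{equation}
(\kappa-\gamma-\mu)\ell_x+\gamma[\ell_y-n\cdot(y-y')]
+\tfrac\mu2(|r|+n\cdot r+|r'|-n\cdot r').
\end{equation}
Thus $x$ rests in one well, while $y$ moves from behind it to a point
ahead of it. On the other contours we can choose $k_0<k$ and $k_0'<k'$
with $k_0+k_0'=\lambda$ and $|k_0-k_0'|<\mu$. The proof of
Eq.~(\ref{ineq}) then gives an excess of at least $cL$, so $L\approx0$.
The same is true of $M_0^{-1}-1$. Let $\tau_-\le\tau_+$ be the numbers
$n\cdot x$ and $n\cdot y$ in increasing order. In all cases a path
satisfies
\begin{equation}
\tau_-\approx\tau_+',\qquad
\tau_-'\lesssim n\cdot R_j\lesssim\tau_+
\quad\text{for each visited well }j.
\label{order}
\end{equation}

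It follows that $\eta_1$ requires $\tau_+\gtrsim d$, and $\eta_2$ requires
$\tau_-\lesssim0$. Now use $\hat M^{-1}-1=-K+K\hat M^{-1}K$, where
$K=\hat M-1$, together with $f_j=-(M_j-1)f_j$. Every term of
$\hat M^{-1}-1$ begins and ends with a path, and any intermediate factors
require $n\cdot X\gtrsim n\cdot X'$. Hence $\hat M^{-1}-1$ requires
$\tau_-\gtrsim\tau_+'$, and is negligible between $\eta_2$ and $\eta_1$.
This leaves
$\Omega\doteq\langle f_2|D_2+D'|f_1\rangle-\langle\eta_2|\eta_1\rangle$.

Define $\tilde\Phi_j$ like $\Phi_j$, with $u_j$ replaced by
$\tilde u_j=-g(-\gamma^2)s_j$, and let $\Gamma_j=\tilde\Phi_j-\Phi_j$. In
$\langle\eta_2|\eta_1\rangle$ we have both $\tau_-\lesssim0$ and
$\tau_+\gtrsim d$. So only the paths in $\eta_j$ with one electron resting
in well $j$ survive, and their sum is $-w\Gamma_j$. In $D'$, too, one
electron must rest in a well, which gives
$\langle f_2|D'|f_1\rangle\doteq-\langle f_2|w\Gamma_1\rangle
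-\langle w\Gamma_2|f_1\rangle$. Finally, write $D_jf_j=-w\Phi_j+\rho_j$
as before. Both $\rho_j$ and
$f_j-w\Phi_j=(M_0^{-1}-1)w\Phi_j-M_0^{-1}\rho_j$ require
$\tau_-\approx\tau_+\approx n\cdot R_j$. On the other hand $w\Phi_1$ and
$w\Gamma_1$ require $\tau_-\approx0$, while $w\Phi_2$ and $w\Gamma_2$
require $\tau_+\approx d$. In the remaining overlaps we may therefore
replace $f_j$ and $-D_jf_j$ by $w\Phi_j$. The four terms combine into
\begin{equation}
\Omega\doteq-\langle\tilde\Phi_2|W|\tilde\Phi_1\rangle
\doteq-2\int\phi_1(x)\tilde u_2(x)\,W(x-y)\,\phi_2(y)\tilde u_1(y)\,dx\,dy ,
\end{equation}
since the part containing $\phi_1(x)\phi_2(x)$ is
$\prec e^{-(\kappa+\gamma)d}$. By Eqs.~(\ref{tails}) and (\ref{ms}),
$\tilde u_1(R_2+y)/BG_\gamma(d)$ tends to $\psi(y)$ and is bounded by
$C_\delta e^{(\gamma+\delta)|y|}$. Likewise $W(R_2+y-x)/W(d)$ tends to
$e^{-\mu n\cdot(y-x)}$, with cell averages bounded by
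$C_\delta e^{(\mu+\delta)|y-x|}$. As $\kappa>\gamma+\mu$, dominated
convergence gives Eq.~(\ref{main2}).

The positive sign of Eq.~(\ref{main}) for $\nu=2,3$ implies that pair
tunneling can be switched off exactly. Replace $W$ by $\beta W$ with
$\beta$ small, so that $\kappa-\gamma<\mu$. Near $2E_0$ there are three
singlet levels, two even and one odd, all continuous in $\beta$. Let
$2\Omega(\beta)$ be the odd level minus the upper even one. Then
$\Omega(0)=-t_0<0$, where $2t_0$ is the one-electron splitting. For each
fixed small $\beta>0$, however, Eq.~(\ref{main}) gives $\Omega(\beta)>0$
at large $d$. For every large $d$ there is thus a coupling $\beta_d>0$
with $\Omega(\beta_d)=0$, and we can choose $\beta_d\to0$.

At this coupling, degenerate perturbation theory describes the three
levels by the Hubbard matrix, with $U$ of order $\beta_d$ and errors
$o(t_0+\beta_d)$. The Hubbard splitting $[(U^2+16t_0^2)^{1/2}-U]/2$ can be
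that small only if $t_0/U\to0$. The degenerate eigenspace therefore
approaches the span of $\Psi_1$ and $\Psi_2$. A pair placed in one dot of
this symmetric system is found there at every later time with
probability $1-o(1)$, uniformly in time.

Our derivation also covers an infinite chain, square or cubic array of
dots. Let again $\mu>\kappa-\gamma$ and $\lambda=\kappa+\gamma$. Paths
through a third well were shown to be negligible, so the nearest-neighbor
element of $m$ is the double-dot amplitude $\Omega$ up to a negligible
error. More distant elements sum to $\prec e^{-\sqrt2\lambda d}$. At total
quasimomentum $p$ the eigenvalue equation is
$\sum_jm_{j1}(E)e^{-ip\cdot R_j}=0$. By Eq.~(\ref{mE}) it has one simple
root in a fixed interval around $\cE$. The spectrum of $H$ in this
interval is therefore a single band,
\begin{equation}
\cE(p)=\bar\cE-2\Omega\sum_a\cos(p_ad)+O(e^{-(\kappa+\gamma+c)d}),
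\label{band}
\end{equation}
where $m_{11}(\bar\cE)=0$ and $a$ runs over the axes of the array. The
error is exponentially small compared with the bandwidth. This justifies
the pair-hopping Hamiltonian
\begin{equation}
H_{\rm pair}=\bar\cE\sum_jn_{j\uparrow}n_{j\downarrow}
-\Omega\sum_{\langle ij\rangle}
\big(a^\dagger_{i\uparrow}a^\dagger_{i\downarrow}
a_{j\downarrow}a_{j\uparrow}+{\rm H.c.}\big)
\end{equation}
for a single pair, with $\Omega$ given by Eq.~(\ref{main}). Co-tunneling
is already contained in $\Omega$ and must not be added to it.

The stability of the pair, seen numerically in a ten-site model in
Ref.~\cite{gurvitz}, now follows for the Schr\"odinger equation itself.
Each $\Psi_j$ solves the eigenvalue equation except inside the other
wells. Since $\Psi$ decays at every rate below $\gamma$, the Bloch sum
$\Psi^p=\sum_je^{ip\cdot R_j}\Psi_j$ satisfies
$\|(H-\cE)\Psi^p\|\prec e^{-\gamma d}$ per lattice period. The rest of the
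spectrum at quasimomentum $p$ lies a fixed distance from $\cE$, so the
component of $\Psi^p$ outside the band obeys the same bound. Averaging
over the Brillouin zone gives, for any $\delta>0$,
\begin{equation}
\sup_t\Big\|e^{-iHt}\Psi_1-\sum_jb_j(t)\Psi_j\Big\|
\le C_\delta e^{-(\gamma-\delta)d},\qquad
b_j(t)=\big\langle e^{ip\cdot R_j-i\cE(p)t}\big\rangle_p .
\end{equation}
The singlet thus spreads through the array on the time scale $1/|\Omega|$,
and its breakup probability stays exponentially small forever.

These results are asymptotic in $d$ at fixed $v$ and $W$, and the error
constants are not uniform as $U\to0$. They do not cover the unscreened
Coulomb potential, the borderline $\mu=\kappa-\gamma$, or an interaction
whose range grows with $d$, as is allowed in Ref.~\cite{gurvitz}.

In conclusion, the tunneling of a repulsively bound pair over a large
distance is not of second order in $\Omega_0$. For short-range repulsion
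its amplitude is proportional to $d\,\Omega_0\Omega_*$, with an explicit
coefficient whose sign depends on the dimension. When the screening
length exceeds $1/(\kappa-\gamma)$, the electrons exchange energy while in
different dots, and Eq.~(\ref{main2}) applies instead. In both regimes the
amplitude is fixed by the repulsion and by properties of a single dot.

\begin{thebibliography}{99}
\bibitem{winkler} K. Winkler {\it et al.}, Nature {\bf 441}, 853 (2006).
\bibitem{folling} S. F\"olling {\it et al.}, Nature {\bf 448}, 1029 (2007).
\bibitem{gurvitz} S. A. Gurvitz, arXiv:cond-mat/0203545.
\bibitem{dutta} O. Dutta {\it et al.}, Rep. Prog. Phys. {\bf 78}, 066001
(2015).
\bibitem{z1} M. Zendra, F. Borgonovi, G. L. Celardo, and S. Gurvitz,
arXiv:2307.16737.
\bibitem{z2} M. Zendra, F. Borgonovi, G. L. Celardo, and S. Gurvitz,
arXiv:2409.04311.
\bibitem{ky} I. V. Komarov and R. K. Yanev, Sov. Phys. JETP {\bf 24}, 1159
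(1967).
\bibitem{cj} M. I. Chibisov and R. K. Janev, Phys. Rep. {\bf 166}, 1
(1988).
\bibitem{klaus} M. Klaus, Ann. Inst. Henri Poincar\'e A {\bf 34}, 405
(1981).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\bibitem{bardeen} J. Bardeen, Phys. Rev. Lett. {\bf 6}, 57 (1961).
\bibitem{rontani} For the use of an orbital like $u$ in Bardeen's formula,
see M. Rontani, Phys. Rev. Lett. {\bf 108}, 115302 (2012).
\end{thebibliography}
\end{document}
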